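# Enumerating Eulerian trails in optimal time by naive backtracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bals, Pissis and Tinca showed that min(z, N) of the N Eulerian trails of a directed graph with m edges can be listed, as a compressed prefix tree, in O(m + min(z, N)) time. We give a simpler proof. After two local reductions, a graph with k edges has exponentially many Eulerian trails in k. A backtracking search can therefore afford to copy the graph and test every candidate edge from scratch in every call. Its cost per trail is bounded by a convergent series.

## 1. Introduction

Let $G$ be a directed graph with $m\ge1$ edges and no isolated vertices. Loops and parallel edges are allowed, and trails are sequences of edges. Fix a start vertex, and suppose that $G$ has $N\ge1$ Eulerian trails from it. They all end at the same vertex. We work in the usual word RAM model.

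As in [1], the output is a prefix tree in which forced steps may be omitted. Precisely, a *compressed prefix tree* is a rooted tree whose arcs are labelled by nonempty walks of $G$, such that:

- every root-to-leaf path spells an Eulerian trail from the start vertex;
- labels of sibling arcs begin with different edges;
- a prefix that ends strictly inside an arc is followed by the same edge in all Eulerian trails of $G$ that begin with it.

A label is stored as a single edge or as two pointers to shorter labels. So concatenating labels takes $O(1)$ time, and the trail at any leaf can be written out in $O(m)$ time.

**Theorem 1** (Bals, Pissis and Tinca [1, Theorem 6.4]). *Given $G$ and an integer $z\ge1$, a compressed prefix tree with $\min(z,N)$ leaves can be computed in $O(m+\min(z,N))$ time.*

**Previous work.** Conte et al. [2] gave an $O(m\cdot\min(z,N))$ algorithm. Kurita and Wasa [5] obtained $O(m+N)$ for undirected graphs, using contractions and Uno's push-out amortization [8]. Gawrychowski and Knapik [3] enumerated the closely related arborescences in optimal time, by a considerably more involved method.

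The proof in [1] is the only proof of Theorem 1 that I know. It compresses the remaining graph by local rules and then needs four further ingredients:

1. a method for detecting branching states, based on strongly connected components;
2. a bound on the number of consecutive forced steps;
3. a proof that compressions do not cascade, so that each step can be done and undone in constant time;
4. a charging argument for repeated runs of Hierholzer's algorithm.

**What is new.** The contribution is the proof. It replaces all four ingredients by one counting lemma (Lemma 2), which makes any polynomial amount of work per recursive call affordable. The same lemma handles the parameter $z$, by confining the search to a graph with $O(\log z)$ edges. The only outside result used is the Euler–Hierholzer theorem.

The reductions are versions of the two compression rules and the two-way paths of [1]; related rules appear in [5]. The segment exchange in Lemma 2 is the transposition of Ukkonen [7] and Pevzner [6]. Spreading the cost of a call over the solutions below it is a known technique [3, 8], and [3] also identifies two-way paths as the reason a graph can have few solutions.

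The constants below are large and not optimized. The proof covers edge-distinct trails in multigraphs directly. The separate theorem of [1] on node-distinct trails in multigraphs is not treated here.

## 2. Reduced graphs have exponentially many trails

An *instance* is a directed graph $K$ with a start $s$ and an end $t$, possibly equal. We write $|K|$ for its number of edges. A *trail of $K$* always means an Eulerian trail from $s$ to $t$. Vertices other than $s$ and $t$ are *inner*, and isolated inner vertices are discarded.

**Euler's criterion** [4]. *$K$ has a trail if and only if, after adding an edge $t\to s$, it is weakly connected and every vertex has equal in-degree and out-degree. In $O(|K|+1)$ time one can test this and find a trail if there is one.*

For an edge $e$ leaving $s$, let $K-e$ be the instance obtained by deleting $e$ and moving the start to its head. Call $e$ *feasible* if $K-e$ has a trail.

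Suppose that $K$ has a trail. The *degree* of an inner vertex is the common value of its in-degree and out-degree. We use two rules, each of which deletes a vertex $x$.

> **Bypass.** Let $x$ be an inner vertex of degree 1, or of degree 2 with a loop $\ell$. Every trail uses the edges at $x$ consecutively, as $fg$ or $f\ell g$. Replace them by one edge from the tail of $f$ to the head of $g$.
>
> **Fold.** Let $u,x,w$ be distinct inner vertices of degree 2, with edges $u\rightleftarrows x\rightleftarrows w$. Replace these four edges by two edges $u\rightleftarrows w$.

Both rules preserve Euler's criterion and decrease $|K|$. An instance is *reduced* if it has a trail and neither rule applies.

**Lemma 2.** *Let $K$ be reduced, with $k$ edges. Then $K$, and every $K-e$ with $e$ feasible, has at least $2^{k/33-3}$ trails.*

*Proof.* Take any trail of $K$, with vertex sequence $v_0v_1\dots v_k$. Call position $i$ a *choice* if another trail has the same first $i$ edges and a different next edge. Let $c$ be the number of choices. We show that $c>k/33-2$.

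First observe:

$$\text{if } i<p\le j<q,\quad v_i=v_j,\quad v_p=v_q,\quad\text{then } i \text{ is a choice.}\tag{1}$$

Indeed, the segments from $i$ to $p$ and from $j$ to $q$ have the same first vertex and the same last vertex, so they can be exchanged.

Call an inner vertex *quiet* if it occurs exactly twice and its first occurrence is not a choice. Call the positions of all other vertices *loud*, and let $L$ be the number of loud positions.

By (1) with $p=j$, a vertex with $d\ge3$ occurrences gives at least $d-2\ge d/3$ choices. An inner vertex that occurs twice and is not quiet gives a choice. No inner vertex occurs just once, since Bypass does not apply. Allowing four more positions for $s$ and $t$, we get

$$L\le 3c+4.$$

Each quiet vertex spans the interval between its two occurrences. By (1), any two of these intervals are nested or disjoint. So the intervals and the loud positions, ordered by inclusion, form a forest. It has two properties.

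- *Every interval has a child.* Otherwise the trail contains $xx$ with $x$ quiet, and Bypass applies.
- *No three successive nodes on a downward path each have exactly one child.* Otherwise the trail contains $uxw\dots wxu$ with $u,x,w$ quiet, and Fold applies.

By the first property the forest has $L$ leaves, and hence fewer than $L$ nodes with two or more children. By the second, the chain of one-child nodes directly above each of these fewer than $2L$ nodes has at most two members. So there are fewer than $6L$ nodes, of which fewer than $5L$ are intervals. Counting positions gives

$$k+1<L+2\cdot5L\le33c+44,$$

and so $c>k/33-2$.

Thus every trail of $K$ has more than $k/33-3$ choices after position 0. Start with a feasible edge $e$, and always continue along a feasible edge that leaves the fewest completions. The number of completions at least halves at each choice, and it ends at 1. So $K-e$, and hence $K$, has at least $2^{k/33-3}$ trails. (For $k=0$ the lemma is trivial.) ∎

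## 3. Listing all trails

### Labels and corridors

Every edge of an instance carries a label. Initially the instance is $G$, and each edge is its own label. An edge created by a rule is labelled by the concatenation of the labels along the route it replaces. For Fold these routes are $u\to x\to w$ and $w\to x\to u$. We use the same letter for an edge and its label.

Folding loses the trails that turn around at $x$, so we remember it. The two new edges form a *pair*, and each keeps pointers to the two edges it replaces. Either half of $u\rightleftarrows x\rightleftarrows w$ may itself have been a pair. So in general a pair stands for a *corridor*

$$y_0\rightleftarrows y_1\rightleftarrows\dots\rightleftarrows y_r\qquad(r\ge2),$$

whose *hidden* vertices $y_1,\dots,y_{r-1}$ have no other edges. Following the pointers lists the corridor in $O(r)$ time.

If Bypass or the step to $K-e$ deletes a paired edge, the pair is *dissolved*: its corridor is forgotten, and a surviving partner becomes an ordinary edge with the same label.

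Let $\hat K$ be $K$ with every pair replaced by its corridor. The labels of the edges of $\hat K$ will always be nonempty and pairwise edge-disjoint. Let $S(K)$ be the set of walks spelled by the trails of $\hat K$. Our task is to list $S(G)$.

Call a two-way path a *dead end* if its interior vertices are inner and have no other edges, and its last vertex is inner and has no other edges except possibly one loop. A trail must run to that last vertex, take the loop if there is one, and run straight back. Turning earlier would cut off unused edges.

**Lemma 3.**

(a) *$|S(K)|$ is at least the number of trails of $K$, and $S(K)$ is empty if $K$ has no trail.*

(b) *Both rules preserve $S(K)$.*

(c) *For an edge $e$ leaving $s$, the members of $S(K)$ that begin with $e$ form the set $e\cdot S(K-e)$.*

*Proof.* (a) Distinct trails of $K$ spell distinct members of $S(K)$. Replacing pairs by corridors does not affect Euler's criterion.

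(b) Fold does not change $\hat K$. A bypass of unpaired edges is also a bypass in $\hat K$, and it joins edges that are consecutive in every trail. If a bypassed edge is paired, then the pair is $\{f,g\}$ and its corridor is a dead end. So every trail of $\hat K$ spells the new label in one piece.

(c) This is immediate if $e$ is unpaired. If $e$ is paired, then after a trail runs through the corridor, the hidden vertices have degree 1. So the way back must be used in one piece, just like the partner of $e$ in $K-e$. ∎

### Turning around in a corridor

If no paired edge leaves $s$, Lemma 3(c) describes all ways to begin. Suppose instead that $K$ has a trail and a paired edge $b$ leaves $s$, with partner $\bar b$.

The ends of a pair differ from $t$ and have out-degree at most 2, because this holds when the pair is created and out-degrees never increase. In particular $s\ne t$, so $s$ has one more out-edge than in-edges. Hence $\bar b$ is its only in-edge, and it has exactly one other out-edge $a$, which is neither paired nor a loop. The edge $b$ is feasible by Euler's criterion, since $\bar b$ keeps its ends connected.

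Write the corridor as $s=y_0\rightleftarrows\dots\rightleftarrows y_r$, with edges $f_i\colon y_{i-1}\to y_i$ and $g_i\colon y_i\to y_{i-1}$. A trail of $\hat K$ either begins by running through the whole corridor, or advances only to some $y_i$ with $0\le i<r$. In the latter case it must return to $s$ and take $a$, and the rest of the corridor becomes a dead end. Therefore

$$S(K)=f_1\cdots f_r\cdot S(K-b)\ \sqcup\ \bigsqcup_{i=0}^{r-1}f_1\cdots f_i\,g_i\cdots g_1\,a\cdot S(K_i).\tag{2}$$

Here $K_i$ is $K-a$ with the pair dissolved, $b$ relabelled $f_{i+1}\cdots f_r$, and $\bar b$ relabelled $g_r\cdots g_{i+1}$. The old start plays the role of $y_i$. As a graph, every $K_i$ is just $K-a$. All the labels needed for (2) can be built in $O(r)$ total time, each by one concatenation from the label for a neighbouring value of $i$.

### The algorithm

The following procedure builds a tree for $S(K)$ below a tree node $\nu$. Each call gets its own copy of its instance. Labels and corridor records are never modified, so they are shared rather than copied.

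> **Search**$(K,\nu)$
>
> 1. Apply the rules until $K$ is reduced. If $K$ has no edges, declare $\nu$ a leaf and return. Otherwise test every edge leaving $s$ for feasibility, using Euler's criterion.
> 2. If a paired edge $b$ leaves $s$ and the other out-edge $a$ is feasible, list the corridor, and for $i=0,\dots,r-1$:
>    - add an arc from $\nu$ labelled $g_i\cdots g_1a$, and search $K_i$ below it;
>    - add an arc from $\nu$ labelled $f_{i+1}$, and move $\nu$ to its lower end.
>
>    Then search $K-b$ below $\nu$.
> 3. Otherwise, for each feasible edge $e$, add an arc from $\nu$ labelled $e$ and search $K-e$ below it.

To list all trails, reduce $G$ and call Search.

**Correctness.** Every call receives an instance that has a trail, and input sizes strictly decrease along the recursion. Step 2 follows (2). Step 3 follows Lemma 3(a) and (c); if it meets a paired edge, then $a$ is infeasible and all the sets $S(K_i)$ in (2) are empty. By induction, the paths from $\nu$ to the leaves spell each member of $S(K)$ exactly once.

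Sibling arcs begin with different edges of $\hat K$, and hence with different edges of $G$. Since all completions appear in the tree, a prefix that ends inside an arc has only one continuation. So the output is a compressed prefix tree.

**Reducing takes linear time.** With doubly linked adjacency lists, testing or applying a rule at a given vertex $x$ takes $O(1)$ time. Keep a worklist of vertices to test, initially all of them. A rule changes no degree of a surviving vertex, so only the ends of the new edges need to be tested again. Each application decreases $|K|$, so the total time is $O(|K|+1)$.

**Running time.** A call whose input has $k$ edges spends $O((k+1)^2)$ time on copying that input, reducing it and testing edges. The additional $O(r)$ time in step 2 is charged to its $r+1$ recursive calls, $O(1)$ to each.

As a graph, the input of every call is either reduced or a reduced instance minus a feasible edge. By Lemmas 2 and 3(a), a call with input size $k$ therefore has at least $2^{k/33-3}$ leaves below it. Divide its cost equally among them. The calls above any one leaf have distinct input sizes, so that leaf receives at most

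$$\sum_{k\ge0}\frac{O((k+1)^2)}{2^{k/33-3}}=O(1).\tag{3}$$

The total time is $O(m+N)$.

## 4. Stopping after z trails

The first calls of Search may be too expensive when $z$ is much smaller than $N$. So we first follow one trail until the instance is small. Put

$$\theta=\min\{m,\ 33(\lceil\log_2z\rceil+3)\}.$$

> 1. Reduce $G$ to an instance $K$, and find one trail $R$ of $K$. Let $P$ be the empty walk.
> 2. While $|K|>\theta$: remove the first edge $e$ from $R$, append its label to $P$, replace $K$ by $K-e$, and reduce $K$ in place, keeping $R$ a trail of $K$.
> 3. Write out $P$ edge by edge as a path from the root. Run Search on $K$ below it, and halt if the $z$-th leaf is declared.

**Steps 1 and 2 take $O(m)$ time.** After $e$ is deleted, any newly applicable rule involves the old start. So it suffices to put that vertex on the worklist, together with its out-neighbours if its out-degree is 2. Every deletion and every rule decreases $|K|$, so there are at most $m$ of these operations in total.

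Store $R$ as a doubly linked list, with a pointer from each edge to its entry. A bypass replaces consecutive edges of $R$ by one edge. A fold does this twice if $R$ contains $uxw$ and $wxu$. Otherwise $R$ contains $uxu$ and $wxw$; delete the first detour and replace the second by $wuw$, using the new edges. Each update takes $O(1)$ time.

**Enough trails remain.** By Lemma 3(b) and (c), $P\cdot S(K)$ is always the set of all Eulerian trails of $G$ from the start vertex that begin with $P$. If the loop in step 2 never runs, then $|S(K)|=N$. Otherwise $\theta<m$, and the last iteration deletes a feasible edge from a reduced instance with more than $\theta$ edges. Lemmas 2 and 3 then give

$$|S(K)|\ge2^{\theta/33-3}\ge z.$$

In both cases step 3 produces exactly $\min(z,N)$ leaves. Search adds an arc only when it is about to descend along it, so every node created lies on a path to one of these leaves. The output is therefore a compressed prefix tree.

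**Step 3 takes $O(m+\min(z,N))$ time.** Writing $P$ takes $O(m)$ time. A call that finishes has produced all its leaves, so by (3) the finished calls cost $O(\min(z,N))$ in total.

Unfinished calls exist only if we halt at the $z$-th leaf, in which case $z\le N$. They form a chain with distinct input sizes, all at most $\theta$. Apart from their corridors, they cost $O(\theta^3)=O((1+\log z)^3)=O(z)$. A pair listed by a call is dissolved in all its recursive calls, so the corridors listed along the chain have disjoint sets of hidden vertices. They therefore cost $O(m)$ in total.

This proves Theorem 1. ∎
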